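\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pt}{{\mathrm{pt}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\norm}[1]{{\|{#1}\|}}
\newcommand{\cpn}{{\mathtt{c}}}
\newcommand{\pat}{{\mathtt{p}}}
\newcommand{\std}{{\mathtt{std}}}
\newcommand{\nbd}{{\mathcal{N}}}
\newcommand{\thicktorus}{{\Theta^4}}

\title[On the Schubert inequality for knotted tori]{On the Schubert inequality for knotted tori in the 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    In this note, we give a short proof of the Schubert type inequality of
    Liu, Ni, Sun and Wang for the seminorm of a satellite knotted torus in the
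    $4$-sphere. We divide the handles of a spanning surface between the
    desatellite and the companion, and use finite coverings to remove the
    resulting error term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec-introduction}

    A classical theorem of Schubert bounds the genus of a satellite knot in the
    $3$-sphere from below, by a contribution from its pattern plus a contribution
    from its companion. This note is about the counterpart of that theorem for
    knotted tori in $S^4$, which is due to Liu, Ni, Sun and Wang \cite{LNSW}.

    A knotted torus $K$ determines a seminorm $\norm{\cdot}_K$ on $H_1(T^2;\RR)$,
    which measures the complexity of singular surfaces in the exterior of $K$ with
    a given boundary class. If $K$ is a satellite with companion $K_\cpn$ and
    desatellite $\hat{K}_\pat$, and if the winding number is nonzero, their
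    theorem reads:
        $$\norm{\gamma}_K\,\geq\,\norm{\gamma}_{\hat{K}_\pat}+\norm{\gamma_\cpn}_{K_\cpn},$$
    where $\gamma_\cpn$ is the class that $\gamma$ induces on the companion. For
    winding number zero it holds with the last term omitted. It is the tool by which
    they find knotted tori for which only finitely many mapping classes extend over $S^4$.

    We reprove both statements (Theorem~\ref{Schubert}) by counting handles.
    The boundary of the companion's neighborhood cuts a spanning surface into pattern
    pieces and companion pieces. Erasing the handles of the companion pieces yields a
    spanning surface for the desatellite. Erasing those of the pattern pieces
    yields one for the companion. No handle of a piece is used twice, so the
    inequality holds up to an error, which is bounded in terms of the number of essential
    circles on the boundaries of the pieces. In a suitable finite covering
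    of the surface, this number is negligible compared with the degree.

    The saving comes from counting genus instead of Euler characteristic.
    The original proof splits the Euler characteristic of the surface between the two
    sides, so it has to control the disk pieces. It normalizes the surface by an
    iteration, equalizes the linking numbers of the cutting circles in a cyclic
    covering, transfers the remaining disks to the pattern side, caps off that side
    with disks and paired annuli, and corrects the homology class of the companion
    side. The inequality for winding number zero is proved separately, by a cellular
    construction. None of these steps occurs below. An inessential circle separates, so it adds
    nothing to the genus and can be left where it is. Beyond elementary
    topology, we use only the residual finiteness of free groups.

    Section~\ref{Sec-bg} describes earlier work and what we borrow from it.
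    Section~\ref{Sec-seminorm} recalls the definitions, and
    Section~\ref{Sec-Schubert} contains the whole proof. A question suggested by the
    argument is posed in Section~\ref{Sec-questions}.

\section{Background}\label{Sec-bg}

    This section places the argument in the literature. The proof does not depend on
    the results mentioned here.

    \subsection{Genera of satellites}
        The classical inequality was proved by Horst Schubert in 1953 \cite{Schubert}.
        Danny Calegari and Cameron Gordon gave a satellite bound for the rational genus of
        knots in $3$-manifolds \cite[Proposition 3.12]{CG}. In those settings one may
        assume that the companion torus is incompressible, and then remove all disk pieces.
        In dimension four, the corresponding $3$-torus need not be $\pi_1$--injective in the
        exterior of the companion.

        The theorem for knotted tori was obtained by Yi Liu, Yi Ni, Hongbin Sun and
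        Shicheng Wang in 2011 \cite[Theorem 4.9]{LNSW}. Their proof, which occupies Lemmas
        4.10--4.18 of that paper, is the only one known to us. We retain from it the
        decomposition along the $3$-torus, and the idea of redefining a map on pieces of
        the surface when the target has abelian fundamental group (their Lemmas 4.13 and 4.17).
        Our Lemma~\ref{injective} is their Lemma 4.12, with a direct proof in place
        of a duality argument. For recent work on extendable mapping classes of knotted
        surfaces, see for instance \cite{Niu}.

    \subsection{Surfaces in amalgams}
        On a slope, the seminorm agrees up to normalization with stable commutator
        length in the knot group, and two of our devices are familiar from that subject.
        Pieces of a surface that map to a torus are replaced with planar ones in the
        work of Timothy Susse on amalgams of free abelian groups \cite{Susse}.
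        Passing to a covering with relatively few boundary circles is the usual way to
        compare genus with Euler characteristic, cf.~\cite[Proposition 2.10]{Ca}.
        Our contribution is to make the planar replacement on each side in turn,
        and to compare the two resulting surfaces by the count in Lemma~\ref{count}.

        There are also general gluing theorems for graphs of groups. Lvzhou Chen and
        Nicolaus Heuer express the stable commutator length of chains in vertex groups as
        an infimum over chains in edge groups \cite{CH}. For amenable edge groups, there are
        isometric embedding theorems in bounded cohomology \cite{BBFIPP} and for the
        relative Gromov seminorm \cite{Marchand}. We need no graph of groups structure, and
        no invariant other than the seminorm itself.

\section{Seminorms and satellites}\label{Sec-seminorm}

    In this section, we recall the setting of \cite{LNSW}. Surfaces are compact and
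    oriented, and may be disconnected. Homology has integral coefficients unless
    otherwise indicated.

    \subsection{Spanning surfaces}
        A \emph{knotted torus} is a locally flat embedding $K:T^2\hookrightarrow S^4$.
        Write $\nbd(K)$ for a closed tubular neighborhood and $X_K$ for the closure of its
        complement. By Alexander duality, $H_1(X_K)$ is infinite cyclic, generated by the
        meridian. There is a preferred identification:
            $$\nbd(K)\,\cong\,\thicktorus\,=\,T^2\times D^2,$$
        for which the loops in $T^2\times\pt\subset\partial\thicktorus$ are null-homologous in
        $X_K$. Thus, with $\mu=[\pt\times\partial D^2]$, we have
        $H_1(\partial\thicktorus)=H_1(T^2)\oplus\ZZ\mu$, and for every $K$:
        \begin{equation}\label{kernel}
            \ker\left(H_1(\partial\thicktorus)\to H_1(X_K)\right)\,=\,H_1(T^2).
        \end{equation}

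        We say that a surface $F$, equipped with a map
        $j:(F,\partial F)\to(X_K,\partial X_K)$, \emph{spans} $\gamma\in H_1(T^2)$ for $K$ if
        $j_*[\partial F]=\gamma$ in $H_1(\partial X_K)$. The class $j_*[\partial F]$ always lies in
        the kernel \eqref{kernel}. Hence $F$ spans $\gamma$ as soon as $j(\partial F)$ represents
        $\gamma$ in $H_1(\nbd(K))=H_1(T^2)$, and this is the condition we shall check.

        The \emph{complexity} $x(F)$ is the sum of $\max\{-\chi(S),0\}$ over the components
        $S$ of $F$.

        \begin{definition}\label{norm}
            For $\gamma\in H_1(T^2)$, put:
                $$\norm{\gamma}_K\,=\,\inf\left\{\frac{x(F)}{m}\;:\;m\in\ZZ_+,\ F\textrm{ spans }m\gamma\textrm{ for }K\right\}.$$
        \end{definition}

        Taking disjoint unions and reversing orientations shows that this function is
        homogeneous and subadditive, so it extends uniquely to a seminorm on $H_1(T^2;\RR)$.
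        In \cite{LNSW} the maps $j$ are required to be immersions. This gives the same
        seminorm, by general position in dimension four.

    \subsection{Satellites}
        A \emph{pattern} is a smooth embedding $K_\pat$ of $T^2$ in the interior of $\thicktorus$.
        Its \emph{winding number} $w$ is its algebraic intersection number with
        $\pt\times D^2$. The linear map that $K_\pat$ induces from $H_1(T^2)$ to
        $H_1(\thicktorus)=H_1(T^2)$, with integral or real coefficients, is written
        $\gamma\mapsto\gamma_\cpn$.

        Let $T_\std$ be the standard torus in the equator $S^3\subset S^4$. Its
        complement in $S^4$ is homotopy equivalent to the suspension of $S^3-T_\std$.
        As $S^3-T_\std$ has two components, $\pi_1(X_{T_\std})\cong\ZZ$.

        \begin{definition}
            Given a pattern $K_\pat$ and a knotted torus $K_\cpn$, called the \emph{companion},
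            the \emph{satellite} $K=K_\cpn\cdot K_\pat$ is obtained by following $K_\pat$ with
            $\thicktorus\cong\nbd(K_\cpn)\subset S^4$. Its \emph{desatellite} is
            $\hat{K}_\pat=T_\std\cdot K_\pat$.
        \end{definition}

        A tubular neighborhood of $K_\pat$ in the interior of $\thicktorus$ serves as both
        $\nbd(K)$ and $\nbd(\hat{K}_\pat)$. If $Y$ is the closure of its complement in
        $\thicktorus$, then:
            $$X_K\,=\,Y\cup_\Sigma X_{K_\cpn},\qquad X_{\hat{K}_\pat}\,=\,Y\cup_\Sigma X_{T_\std},$$
        where $\Sigma$ denotes the $3$-torus $\partial\thicktorus$.

\section{The Schubert type inequality}\label{Sec-Schubert}

    In this section, we prove the following theorem of Liu, Ni, Sun and Wang.

    \begin{theorem}\label{Schubert}
        Let $K=K_\cpn\cdot K_\pat$ be a satellite with winding number $w$, and let
        $\gamma\in H_1(T^2;\RR)$. Then:
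            $$\norm{\gamma}_K\,\geq\,\norm{\gamma}_{\hat{K}_\pat}.$$
        If $w\neq0$, then:
            $$\norm{\gamma}_K\,\geq\,\norm{\gamma}_{\hat{K}_\pat}+\norm{\gamma_\cpn}_{K_\cpn}.$$
    \end{theorem}

    \subsection{Erasing handles}
        We start with two observations. The first is the only place where the winding number
        plays a role.

        \begin{lemma}\label{injective}
            If $w\neq0$, then $H_1(\Sigma)\to H_1(Y)$ is injective.
        \end{lemma}

        \begin{proof}
            A class that vanishes in $Y$ vanishes in $\thicktorus$, so it equals $k\mu$ for
            some integer $k$. It also vanishes in $X_K$, so its linking number $\pm kw$ with $K$ is
            zero. Hence $k=0$.
        \end{proof}

        \begin{lemma}\label{planar}
            Let $P$ be a sphere with at least one hole, and let $Z$ be a path-connected space with
            abelian fundamental group. Any map $\partial P\to Z$ that sends $[\partial P]$ to zero in
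            $H_1(Z)$ extends over $P$.
        \end{lemma}

        \begin{proof}
            Extend the map arbitrarily over a system of arcs that cuts $P$ into a disk. The
            boundary of this disk traverses each arc once in each direction. Its image is
            therefore null-homologous in $Z$, and hence null-homotopic.
        \end{proof}

        Let $j:F\to X_K$ be a spanning surface. We discard the closed components of $F$ and make
        $j$ transverse to $\Sigma$. Then $\Gamma=j^{-1}(\Sigma)$ is a finite union of disjoint circles
        in the interior of $F$. It cuts $F$ into \emph{pattern pieces}, the components of
        $j^{-1}(Y)$, and \emph{companion pieces}, the components of $j^{-1}(X_{K_\cpn})$.
        Only pattern pieces meet $\partial F$.

        To \emph{flatten} a piece is to replace it with a sphere with holes having the same
        oriented boundary. We form two new surfaces:
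        \begin{align*}
            \hat{F}\,&=\,F\textrm{ with every companion piece flattened},\\
            \check{F}\,&=\,F\textrm{ with every pattern piece flattened}.
        \end{align*}

        \begin{lemma}\label{spanning}
            Suppose $F$ spans $\gamma$ for $K$. Then, with suitable maps:
            \begin{enumerate}
                \item $\hat{F}$ spans $\gamma$ for $\hat{K}_\pat$;
                \item $\check{F}$ spans $\gamma_\cpn$ for $K_\cpn$, provided that $w\neq0$.
            \end{enumerate}
        \end{lemma}

        \begin{proof}
            (1) Keep $j$ on the pattern pieces. The boundary of a companion piece is
            null-homologous in $X_{K_\cpn}$, hence in $X_{T_\std}$ by \eqref{kernel}. So
            Lemma~\ref{planar} extends the map over the flattened piece, with values in $X_{T_\std}$.
            This gives a map $\hat{F}\to X_{\hat{K}_\pat}$ which agrees with $j$ on the boundary.
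            The boundary thus represents $\gamma$ in $H_1(\nbd(\hat{K}_\pat))=H_1(\nbd(K))$.

            (2) Keep $j$ on the companion pieces, and let $V$ be a pattern piece. If $V$ misses
            $\partial F$, then $j(\partial V)$ lies in $\Sigma$ and bounds in $Y$, so it is
            null-homologous in $\Sigma$ by Lemma~\ref{injective}. If $V$ meets $\partial F$, we are free
            to choose the map on the circles of $V\cap\partial F$. We send them to loops in $\Sigma$
            which make the total class of $\partial V$ zero in $H_1(\Sigma)$. In both cases
            Lemma~\ref{planar} extends the map over the flattened piece, with values in $\Sigma$. This gives:
                $$\check{\jmath}:(\check{F},\partial\check{F})\to(X_{K_\cpn},\Sigma).$$
            Orient $\Gamma$ as the boundary of the companion pieces. Then
            $\check{\jmath}(\partial\check{F})$ is homologous to $j(\Gamma)$ through the flattened pattern
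            pieces, and $j(\Gamma)$ is homologous to $j(\partial F)$ through the original ones. Both
            homologies lie in $\thicktorus=\nbd(K_\cpn)$, where $j(\partial F)$ represents $\gamma_\cpn$.
        \end{proof}

    \subsection{Counting handles}
        Call a circle in $F$ \emph{essential} if it is not null-homotopic in $F$. Let $e(F)$ be the
        number of essential components of $\Gamma\cup\partial F$.

        \begin{lemma}\label{count}
            We have $x(\hat{F})\leq x(F)$, and:
                $$x(\hat{F})+x(\check{F})\,\leq\,x(F)+2\,e(F).$$
        \end{lemma}

        \begin{proof}
            All terms are additive over the components of $F$, so let $F$ be connected, of genus $g$,
            with $b\geq1$ boundary circles. Let $g_\pat$ and $g_\cpn$ be the total genera of the pattern
            pieces and of the companion pieces. Then $\hat{F}$ and $\check{F}$ are connected, have $b$
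            boundary circles, and have genera $g-g_\cpn$ and $g-g_\pat$. This proves the first
            inequality, and also the second when $F$ is a disk.

            If $F$ is not a disk, its boundary circles are essential. Consider the graph with a
            vertex for each piece and an edge for each circle of $\Gamma$, and let $r$ be the number of
            edges outside a spanning tree. Gluing the pieces along the tree gives a connected surface of
            genus $g_\pat+g_\cpn$, and each remaining gluing adds a handle, so:
            \begin{equation}\label{genusFormula}
                g\,=\,g_\pat+g_\cpn+r.
            \end{equation}
            These $r$ circles are nonseparating, hence essential, so $r+b\leq e(F)$. By
            \eqref{genusFormula}, the genera of $\hat{F}$ and $\check{F}$ add up to $g+r$. A connected surface of
            genus $h$ with $b\geq1$ boundary circles has complexity at most $2h+b-1$. Therefore:
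                $$x(\hat{F})+x(\check{F})\,\leq\,2(g+r)+2b-2\,=\,x(F)+2r+b\,\leq\,x(F)+2\,e(F),$$
            as claimed.
        \end{proof}

        It remains to remove the error term. We use the classical fact that free groups are
        residually finite: for any finite set of nontrivial elements of a free group, there is a
        finite quotient in which they all remain nontrivial (see for example \cite{Hempel}).

        \begin{proof}[Proof of Theorem~\ref{Schubert}]
            By homogeneity and continuity, we may assume $\gamma$ is integral. Let $F$ span $m\gamma$ for
            $K$, where $m\in\ZZ_+$. Lemmas~\ref{spanning} and~\ref{count} give:
                $$m\,\norm{\gamma}_{\hat{K}_\pat}\,\leq\,x(\hat{F})\,\leq\,x(F),$$
            and the first inequality follows.

            Now suppose $w\neq0$, and fix $n\in\ZZ_+$. Each component of $F$ has free fundamental
            group, in which the essential circles have infinite order. By residual finiteness, this group
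            has a finite quotient in which every essential circle of $\Gamma\cup\partial F$ on that
            component has order at least $n$. Take the corresponding regular coverings of the
            components, with enough disjoint copies of each to make the degrees equal. The result is a
            covering $\kappa:F'\to F$ of some finite degree $d$.

            With the map $j\circ\kappa$, the surface $F'$ spans $dm\gamma$, and $x(F')=d\,x(F)$. An essential
            circle of $\Gamma\cup\partial F$ is covered by at most $d/n$ circles, and an inessential one is
            covered only by inessential circles. Hence $e(F')\leq d\,e(F)/n$.
            Lemmas~\ref{spanning} and~\ref{count}, applied to $F'$, give:
                $$\norm{\gamma}_{\hat{K}_\pat}+\norm{\gamma_\cpn}_{K_\cpn}
                \,\leq\,\frac{x(F')+2\,e(F')}{dm}\,\leq\,\frac{x(F)}{m}+\frac{2\,e(F)}{mn}.$$
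            Letting $n\to\infty$ and then taking the infimum over $F$ and $m$, we obtain the second
            inequality.
        \end{proof}

\section{Further questions}\label{Sec-questions}

    Lemma~\ref{spanning} involves no covering, so it also gives information on the singular genus.
    For $\gamma\in H_1(T^2)$, let $g^\star_K(\gamma)$ be the least genus of a connected surface
    with one boundary circle that spans $\gamma$ for $K$. Homologous loops in a $3$-torus are freely
    homotopic, so for the class of a slope this is the singular genus of \cite{LNSW}.
    Flattening preserves the number of boundary circles and does not increase the genus.
    For $w\neq0$, it follows that:
        $$g^\star_K(\gamma)\,\geq\,\max\left\{g^\star_{\hat{K}_\pat}(\gamma),\ g^\star_{K_\cpn}(\gamma_\cpn)\right\}.$$
    By \eqref{genusFormula}, the maximum can be replaced with the sum whenever some surface realizing
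    $g^\star_K(\gamma)$ has $r=0$. We do not know what happens otherwise.

    \begin{question}
        Does $g^\star_K(\gamma)\geq g^\star_{\hat{K}_\pat}(\gamma)+g^\star_{K_\cpn}(\gamma_\cpn)$ hold for every
        satellite with nonzero winding number?
    \end{question}

\end{document}
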